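\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Dom}{\mathcal D_\omega}
\newcommand{\mC}{\mathcal C}
\newcommand{\mG}{\mathcal G}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mT}{\mathcal T}
\newcommand{\mU}{\mathcal U}

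\begin{document}

\title{\textbf{A short proof of KAM for autonomous \\ quasi-linear perturbations of KdV}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
We give a short, self-contained proof of the theorem of Baldi, Berti and Montalto on small, linearly stable, quasi-periodic solutions of quasi-linear Hamiltonian perturbations of KdV. A single iteration produces the solution and a Floquet reduction of the whole linearized equation. No hypothesis on the tangential sites is needed.

\tableofcontents

\section{Introduction and main results}

This paper gives a new proof of the KAM theorem of Baldi, Berti and Montalto \cite[Theorem 1.1]{BBM} for the equation
\begin{equation}\label{kdv}
u_t + u_{xxx} - 6uu_x + \mathcal N_4(u) = 0, \qquad x \in \T := \R/2\pi\Z ,
\end{equation}
in which $u$ is real with zero space average, and
\begin{equation}\label{N4}
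\mathcal N_4(u) := -\pa_x\big[ f_u(x,u,u_x) - \pa_x\big(f_{u_x}(x,u,u_x)\big)\big].
\end{equation}
Thus $u_t = \pa_x \nabla H(u)$ with $H(u) := \int_\T \frac12 u_x^2 + u^3 + f(x,u,u_x)\,dx$. The real function $f \in C^q(\T\times\R^2)$ is required to satisfy
\begin{equation}\label{order5}
f(x,u,u_x) = f_5(u,u_x) + O(|u|^6+|u_x|^6),
\end{equation}
with $f_5$ a homogeneous polynomial of degree five with constant coefficients. There are two difficulties. The perturbation is {\it quasi-linear}, since it involves $u_{xxx}$. The equation is also {\it completely resonant}: its linear frequencies $j^3$ are integers, and only the amplitudes of the solution are available as parameters.

\smallskip

For densities $f$ independent of $u_x$, KAM theory for KdV is due to Kuksin \cite{K2} and Kappeler-P\"oschel \cite{KaP}. Quasi-linear perturbations were treated first in the forced case \cite{BBMf}, and then in the autonomous case \cite{BBM}. The proof in \cite{BBM} uses a weak Birkhoff normal form, action-angle variables, and the symplectic decoupling of Berti-Bolle \cite{BB}, which leads to a linear operator projected on the normal directions. This operator is conjugated six times, and is then diagonalized by the KAM reducibility theorem of \cite{BBMf}, at every step of a Nash-Moser scheme.

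This architecture was later extended to more general equations by Giuliani \cite{Giu} and Feola-Giuliani-Procesi \cite{FGP}, and to finite-gap tori of any fixed size by Berti-Kappeler-Montalto \cite{BKM}. Alazard-Shao \cite{AS} replace nested iterations by paradifferential fixed point arguments; their application is to forced hyperbolic systems and does not cover \eqref{kdv}. We know of no earlier proof of the result of \cite{BBM} which avoids the decoupling and the projected operator.

\smallskip

Fix a set $S^+$ of $\nu$ positive integers, the ``tangential sites'', and let
$$
S := S^+\cup(-S^+), \qquad S^c := \Z\setminus(S\cup\{0\}).
$$
Vectors of $\R^\nu$ and $\T^\nu$ are indexed by $S^+$. We write $H^s_0$ for the real Sobolev functions on $\T$ with zero average, and $H^s_\bot$ for those with Fourier support in $S^c$.

\begin{theorem}\label{thm:KdV}
For all integers $\nu\ge1$, $s_0\ge3$ there is $q=q(\nu,s_0)$ with the following property. Let $f\in C^q$ satisfy \eqref{order5} and let $S^+$ be any set of $\nu$ positive integers. Then there is a Cantor-like set $\mC\subset\R^\nu_+$, of density $1$ at the origin, such that the following holds for $\xi\in\mC$.

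\smallskip

$(i)$ {\bf (Existence).} The vector $\om:=(j^3-6\xi_j/j)_{j\in S^+}$ is diophantine, and \eqref{kdv} has a solution $u_\xi(\om t,x)$ with
\begin{equation}\label{solution}
u_\xi(\ph,x)=\sum_{j\in S^+}2\sqrt{\xi_j}\,\cos(\ph_j+jx)+o(\sqrt{|\xi|})
\quad\text{in } C^{s_0+1}(\T^{\nu+1}), \text{ as } \xi\to0 .
\end{equation}

$(ii)$ {\bf (Linear stability).} There is a strongly continuous family of isomorphisms
$$
\mU(\ph):\R^\nu\times\R^\nu\times H^{s_0}_\bot\to H^{s_0}_0, \quad \ph \in \T^\nu, \qquad \mU(\ph)(\theta,0,0)=\theta\cdot\pa_\ph u_\xi(\ph,\cdot),
$$
uniformly bounded together with their inverses, such that $h=\mU(\om t)(\theta,I,z)$ turns the linearization of \eqref{kdv} at $u_\xi(\om t,x)$ into
\begin{equation}\label{linear system}
\dot\theta=I,\qquad \dot I=0,\qquad \dot z_j+\mu_jz_j=0,\qquad \mu_j\in\ii\R,\ \ j\in S^c .
\end{equation}
\end{theorem}

We obtain this statement from its rescaled version, Theorem \ref{main theorem}. Three comments are in order.

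\begin{enumerate}
\item
In \cite{BBM} the sites have to satisfy two arithmetic conditions. Condition $({\mathtt S}1)$ forbids $j_1+j_2+j_3=0$ in $S$, and $({\mathtt S}2)$ forbids $j_1^3+\dots+j_4^3=(j_1+\dots+j_4)^3\neq0$. Theorem \ref{thm:KdV} needs neither, see the proofs of Propositions \ref{prop:reg}-$(iii)$ and \ref{prop:first}.

\item
By \eqref{linear system}, the actions $I$ and the Sobolev norm of the normal component $z$ are constant. Every solution of the linearized equation is therefore bounded for all $t\in\R$, apart from a linear drift tangent to the torus. This is the stability property proved in \cite{BBM}. It does not depend on the coordinates, and we do not normalize $\mU$ to be symplectic.

\item
We quote no normal form, reducibility or implicit function theorem. Besides textbook real analysis, the only external input is Lemma \ref{lemma:comp}, on the composition of smooth functions. We make no attempt to optimize $q$.
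\end{enumerate}

We now explain how the proof works, and where its ingredients come from.
\\[2mm]
{\it The unknowns.}
We keep the original variable $u(\ph,x)$ and solve two equations at once. One is the equation for $u$. The other says that a ``frame'' $\Phi(\ph)$ reduces the linearized operator, on the {\it whole} phase space, to a constant operator $D$. This $D$ is diagonal on the normal modes and has an arbitrary $2\nu\times2\nu$ block $M$ on the tangential ones. Correcting a torus and its Floquet frame together is the idea of the parameterization method for elliptic tori in finite dimension, see Luque-Villanueva \cite{LV}, Caracciolo-Figueras-Haro \cite{CFH}, and \cite{LGJV} for Lagrangian tori. In those works, as in \cite{BB}, the tangential part of the frame is built from the symplectic geometry of the torus. Here it is left free.
\\[1mm]
{\it The highest orders.}
Since nothing is projected, one explicit diffeomorphism of $\T^{\nu+1}$ removes the quasi-linear terms, without any remainder (section \ref{sec:reg}). It combines three changes of variables of \cite{BBMf}, of a kind that goes back to Iooss-Plotnikov-Toland \cite{IPT}. What is left is a perturbation of order one with zero diagonal. We keep it, and use the gain of two derivatives in $|j^3-k^3|$, as in \cite{K2}, \cite{KaP}. Changes of variables and reducibility with unbounded perturbations were also combined by Sun-Yuan \cite{SY}, for a forced equation.
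\\[1mm]
{\it The first approximation.}
The classical cubic normal form of KdV, written as a polynomial substitution (compare \cite{KaP}, \cite{BIT}), gives the first approximate solution. The differential of the same substitution gives the first approximate frame (section \ref{sec:first}). This replaces both the weak and the linear Birkhoff normal forms of \cite{BBM}.
\\[1mm]
{\it The tangential block.}
This is the main point. The eigenvalues of a perturbed Jordan block are not Lipschitz functions of the parameters, which seems to prevent measure estimates. However, the derivatives of a family of solutions with respect to the angles and the amplitudes form Jordan chains of the linearized operator. We apply this classical fact to the approximate solutions, and find that $M^2$ is automatically as small as the errors (Lemma \ref{lemma:nilpotent}). So the whole block counts as the single eigenvalue $0$ in the Melnikov conditions. This short lemma takes the place of the action-angle variables, the isotropic torus and the decoupling.
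\\[1mm]
{\it The iteration.}
There is a single loop (sections \ref{sec:step}-\ref{sec:NM}). All iterates are trigonometric polynomials, so that no induction on high norms is needed, in the spirit of Moser \cite{M61}. The frame is carried from one step to the next; a reuse of the previous diagonalization, within the decoupling approach, also appears in \cite{Zak}. The $\nu$ obstructions in the Newton equation are small by translation invariance, as for the counterterms in \cite{M67}, \cite{BB}. The frames need not be symplectic: as in \cite{CFH}, the real parts of the Floquet exponents vanish a posteriori.

\section{Preliminaries}

\subsection{The nonlinear functional}

We denote averages by $\la\cdot\ra_x$, $\la\cdot\ra_\ph$, and set $(g,h):=\la\la gh\ra_x\ra_\ph$ and $\pi_0h:=h-\la h\ra_x$. Operators act on functions with zero $x$-average, on which $\pa_x$ is invertible. An operator is {\it real} if it commutes with complex conjugation. We write $\Pi_S$ for the Fourier projector on $H_S:={\rm span}\{e^{\ii jx}:j\in S\}$, and $\Pi_S^\bot:=\Id-\Pi_S$. For $l\in\Z^\nu$ we put $|l|:=\sum|l_j|$.

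We replace the amplitudes $\xi$ by $\e^2\xi$, and define
\begin{equation}\label{omega}
\om:=\bar\om+\e^2\mathbb A\xi,\quad \bar\om:=(j^3)_{j\in S^+},\quad \mathbb A:={\rm diag}(-6/j)_{j\in S^+},\quad
\bar v:=\sum_{j\in S^+}2\sqrt{\xi_j}\cos(\ph_j+jx).
\end{equation}
The new parameter $\xi$ varies in a fixed compact set
\begin{equation}\label{Xi}
\Xi\subset\big\{\xi\in(0,\infty)^\nu:\ \mathbb A\xi\cdot l\neq0\ \text{ for } 0<|l|\le5\big\}.
\end{equation}
With $\Dom:=\om\cdot\pa_\ph$, the problem is to find a real zero $u(\ph,x)$, $\la u\ra_x=0$, of
$$
F(u):=\Dom u-\pa_x\nabla H(u)=\Dom u+u_{xxx}-6uu_x+\mathcal N_4(u).
$$

\begin{theorem}\label{main theorem}
Let $q=q(\nu,s_0)$ be large enough, let $f\in C^q$ satisfy \eqref{order5}, and let $\Xi$ be as in \eqref{Xi}. For all small $\e>0$ there is a compact set $\mC_\e\subset\Xi$, with $|\Xi\setminus\mC_\e|\to0$ as $\e\to0$, such that for $\xi\in\mC_\e$ the vector $\om$ is diophantine and $F$ has a zero $u$ with $\|u-\e\bar v\|_{C^{s_0+1}}\le\e^{7/6}$. This solution is Lipschitz in $\xi$ and has property $(ii)$ of Theorem \ref{thm:KdV}.
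\end{theorem}

The linearized operator is
\begin{equation}\label{L}
L(u)h:=dF(u)h=\Dom h+\pa_x\big((ah_x)_x+a_0h\big),\qquad a:=1+f_{u_xu_x},\quad a_0:=-6u-f_{uu}+\pa_x(f_{uu_x}),
\end{equation}
with the derivatives of $f$ evaluated at $(x,u,u_x)$. Every smooth real $u$ with zero $x$-average satisfies
\begin{equation}\label{Noether}
\big(F(u),\pa_x^{-1}\pa_{\ph_j}u\big)=0,\qquad j\in S^+ .
\end{equation}
Indeed $\Dom\pa_x^{-1}\pa_{\ph_j}$ is skew-symmetric, and $\int_\T\nabla H(u)\,\pa_{\ph_j}u\,dx=\pa_{\ph_j}H(u)$ has zero $\ph$-average.

\subsection{Functional setting}

{\bf Constants.}
The constants implicit in $\lesssim$ and $O(\cdot)$ may depend on $f,S,\Xi$ and on the indices of the norms. They never depend on $\e$, on the subset of $\Xi$ under consideration, or on the step of the iteration. We always take $\e$ small with respect to them. An estimate in a norm of index $s$ is asserted when $q-s$ exceeds a constant depending on $\nu$. In the end only indices bounded in terms of $\nu,s_0$ are used, and this determines $q$.

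\smallskip

\noindent
{\bf Norms.}
All objects are Lipschitz functions of $\xi$ on a set $\mG\subset\Xi$. For a scalar, or a matrix of fixed size, $|a|_\mG$ is the supremum of $|a|$ plus the Lipschitz constant of $a$. For $h=\sum h_{lj}e^{\ii(l\cdot\ph+jx)}$ we put
$$
\|h\|_s:=\sum_{l,j}\la l,j\ra^s|h_{lj}|_\mG,\qquad \la l,j\ra:=1+|l|+|j| .
$$
This norm bounds all the derivatives of $h$ up to order $s$. We always take $\mG$ inside the compact set
$$
\mG_0:=\big\{\xi\in\Xi:\ |\om\cdot l|\ge\e^{9/4}|l|^{-\nu}\ \ \forall l\neq0\big\}.
$$
The condition of index $l$ removes a slab of width $O(\e^{1/4}|l|^{-\nu-1})$. Moreover $|(\om\cdot l)^{-1}|_{\mG_0}\lesssim\e^{-5/2}|l|^{2\nu+1}$, because $\om\cdot l$ has Lipschitz constant $O(\e^2|l|)$. Hence, if $\Dom^{-1}$ is defined to be zero on the modes $l=0$,
\begin{equation}\label{dioph}
|\Xi\setminus\mG_0|\lesssim\e^{1/4},\qquad \|\Dom^{-1}h\|_s\lesssim\e^{-5/2}\|h\|_{s+2\nu+1}.
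\end{equation}

\noindent
{\bf Operators.}
A family $X(\ph)$ of operators is described by its entries, $X(\ph)e^{\ii kx}=\sum_{l,j}X_j^k(l)e^{\ii(l\cdot\ph+jx)}$, where $j,k\neq0$.

\begin{definition}
Let $\chi_{jj}:=1$, and $\chi_{jk}:=\max\{|j|,|k|\}$ for $j\neq k$. We set
\begin{equation}\label{op norm}
|X|_s^\pm:=\sum_{l\in\Z^\nu,\,n\in\Z}\la l,n\ra^s\sup_{j-k=n}\chi_{jk}^{\mp1}\,|X_j^k(l)|_\mG .
\end{equation}
\end{definition}

Thus $|X|^\pm_s<\infty$ means that $X$ is bounded on the diagonal and of order $\pm1$ outside it. We measure transformations with $|\cdot|_s^-$ and errors with $|\cdot|^+_s\le|\cdot|_s^-$.

\begin{lemma}\label{lemma:algebra}
$(i)$ Consider the products
$$
|\cdot|^-\times|\cdot|^-\to|\cdot|^-,\qquad |\cdot|^\pm\times|\cdot|^\mp\to|\cdot|^+,\qquad |\cdot|^-\times\|\cdot\|\to\|\cdot\|,\qquad \|\cdot\|\times\|\cdot\|\to\|\cdot\| .
$$
Each of them satisfies, in the indicated norms,
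$$
\|XY\|_s\le\|X\|_s\|Y\|_s,\qquad \|XY\|_s\lesssim\|X\|_s\|Y\|_0+\|X\|_0\|Y\|_s .
$$
Moreover $\|Xh\|_s\le|X|^+_{s+1}\|h\|_{s+1}$.

$(ii)$ If $\la b\ra_x=0$, the operator $\pa_x\circ b:h\mapsto\pa_x(bh)$ satisfies $|\pa_x\circ b|_s^+\le\|b\|_s$. If also $\Lambda=m\pa_x^3+c\pa_x$ has constant coefficients, then
\begin{equation}\label{commutator}
\big|(\Lambda+\pa_x\circ b)X-X\Pi_S^\bot\Lambda\big|_s^+\lesssim(|m|_\mG+|c|_\mG)|X|^-_{s+1}+\|b\|_s|X|^-_0+\|b\|_0|X|^-_s .
\end{equation}
\end{lemma}

\begin{proof}
$(i)$ The weight is symmetric, and $\chi_{jk}\le\chi_{ji}\chi_{ik}$ for nonzero indices. This is clear if two indices coincide, and otherwise the right side is at least $|j||k|$. It follows that also $\chi_{ji}/\chi_{ik}$ and $\chi_{ik}/\chi_{ji}$ are at most $\chi_{jk}$. Thus, in each case, the sequence which defines the norm of the product is dominated by the convolution of the sequences of the factors. We conclude because $\la\cdot\ra$ is submultiplicative and subadditive. For the last claim use $\chi_{jk}\le(1+|j-k|)|k|$.

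$(ii)$ The entries of $\pa_x\circ b$ are $\ii j\,b_{l,j-k}$, and they vanish for $j=k$. The operator in \eqref{commutator} equals $[\Lambda,X]+X\Pi_S\Lambda+(\pa_x\circ b)X$, and $|j^3-k^3|\le3|j-k|\chi_{jk}^2$.
\end{proof}

A function, or an operator, has {\it degree at most $N$} if its coefficients vanish for $\la l,j\ra>N$, respectively $\la l,j-k\ra>N$. Let $\Pi_N$ be the truncation to degree $N$, and $\Pi_N^\bot:=\Id-\Pi_N$. In all the above norms
\begin{equation}\label{smoothing}
\|\Pi_NX\|_{s+t}\le N^t\|X\|_s,\qquad \|\Pi_N^\bot X\|_s\le N^{-t}\|X\|_{s+t},\qquad s,t\ge0 .
\end{equation}

\begin{lemma}\label{lemma:comp}
{\bf (Composition)} There is $d_0=d_0(\nu)$ such that, for all integers $s\ge0$:

$(i)$ If $g(x,y)$ is a fixed $C^{s+d_0}$ function near $\T\times\{0\}\subset\T\times\R^n$, and $w$ is real with $\|w\|_{d_0}$ small, then $\|g(x,w)\|_s\lesssim1+\|w\|_{s+d_0}$.

$(ii)$ If $\psi:\T^{\nu+1}\to\R^{\nu+1}$ and $\|\psi\|_{d_0}$ is small, then $\kappa:={\rm id}+\psi$ is a diffeomorphism of $\T^{\nu+1}$, and
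$$
\|\kappa^{-1}-{\rm id}\|_s\lesssim\|\psi\|_{s+d_0},\qquad
\|h\circ\kappa^{\pm1}\|_s\lesssim\|h\|_{s+d_0}+\|\psi\|_{s+d_0}\|h\|_{d_0}.
$$
\end{lemma}

These are the classical tame estimates in $C^s$, which come from the chain rule and interpolation; see \cite[Appendix A]{Hor}, and the Appendix of \cite{BBMf} for the dependence on parameters. The loss $d_0$ covers the derivatives spent on differences in $\xi$, and the $\nu+2$ derivatives needed to pass from $C^s$ to $\|\cdot\|_s$. By Taylor's formula and $(i)$, for real $u,h$ which are small in $\|\cdot\|_d$, $d\ge d_0+3$,
\begin{equation}\label{tame F}
\|F(u)\|_s\lesssim\|u\|_{s+d},\qquad \|L(u)h\|_0\lesssim\|h\|_d,\qquad \|F(u+h)-F(u)-L(u)h\|_0\lesssim\|h\|_d^2 .
\end{equation}

\section{Reduction of the highest orders of the linearized operator}\label{sec:reg}

In this section we show that $L(u)$ is conjugate to an Airy operator with a potential.

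\begin{proposition}\label{prop:reg}
{\bf (Change of variables)}
There is $d=d(\nu)\ge d_0+3$ with the following property. Let $u$ be real, with $\la u\ra_x=0$ and $\|u\|_d\lesssim\e$. Then there are real functions $\alpha(\ph)$, $\beta(\ph,x)$, $b(\ph,x)$ and real constants $m,c$ such that $\la b\ra_x=0$ and
\begin{equation}\label{conjugation}
L(u)V=\rho V\mL(u),\qquad \mL(u):=\Dom+m\pa_x^3+c\pa_x+\pa_x\circ b ,
\end{equation}
where
$$
Vh:=(1+\beta_x)\,h\circ\kappa,\qquad \kappa(\ph,x):=(\ph+\om\alpha(\ph),\,x+\beta(\ph,x)),\qquad \rho:=1+\Dom\alpha .
$$

$(i)$ Set ${\mathtt u}_s:=1+\e^{-1}\|u\|_{s+d}$, and let $U$ be any of $V^{\pm1}$, $(\rho V)^{\pm1}$. Then
\begin{gather}
|m-1|_\mG+|c|_\mG\lesssim\e^3,\qquad \|\alpha\|_s+\|\beta\|_s+\|b\|_s\lesssim\e^{1/2}{\mathtt u}_s, \label{reg coeff}\\
\|Uh\|_s\lesssim\|h\|_{s+d}+{\mathtt u}_s\|h\|_d,\qquad \|Uh-h\|_0\lesssim\e^{1/2}\|h\|_d. \label{reg V}
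\end{gather}

$(ii)$ If $m',c',b'$ correspond to a second such function $u'$, then
$$
|m-m'|_\mG+|c-c'|_\mG+\|b-b'\|_0\lesssim\|u-u'\|_d .
$$

$(iii)$ If $\|u-\e\bar v\|_d\lesssim\e^2$, then $\|b+6u\|_0\lesssim\e^{5/2}$.
\end{proposition}

\begin{proof}
With $a,a_0$ from \eqref{L}, define successively
\begin{gather*}
\bar a(\ph):=\la a^{-1/3}\ra_x^{-3},\quad m:=\la\bar a\ra_\ph,\quad \rho:=\bar a/m,\quad \alpha:=\Dom^{-1}(\rho-1),\\
J:=(\bar a/a)^{1/3},\quad \beta_0:=\pa_x^{-1}(J-1),\quad
\bar c(\ph):=\big\la J\big(\Dom\beta_0+(aJ_x)_x+a_0J\big)\big\ra_x,\quad c:=\la\bar c\ra_\ph,\\
\beta:=\beta_0+\Dom^{-1}(c\rho-\bar c),\quad Q:=\rho^{-1}\big(\Dom\beta+(aJ_x)_x+a_0J\big),\quad b:=Q\circ\kappa^{-1}-c .
\end{gather*}
Note that $\la J\ra_x=\la\rho\ra_\ph=1$, so that $J=1+\beta_x$ and $\rho=1+\Dom\alpha$. Note also that $aJ^3=m\rho$ is independent of $x$. For $h=J\,k\circ\kappa$ the chain rule gives
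\begin{align*}
\Dom h&=\rho J\,(\Dom k)\circ\kappa+\pa_x\big((\Dom\beta)\,k\circ\kappa\big),\\
(ah_x)_x&=aJ^3\,k_{xx}\circ\kappa+J^{-1}(aJ^3)_x\,k_x\circ\kappa+(aJ_x)_x\,k\circ\kappa ,
\end{align*}
and the term with $k_x$ vanishes. Since $\pa_x(g\circ\kappa)=V(g_x)$ for every $g$, we obtain \eqref{conjugation}. By a change of variable, the space average of $Q\circ\kappa^{-1}$ at the angle $\ph+\om\alpha(\ph)$ is $\la QJ\ra_x=\rho^{-1}(\bar c+c\rho-\bar c)=c$. Hence $\la b\ra_x=0$. In the same way $V^{\pm1}$ preserve the functions with zero space average.

\smallskip

$(i)$ In this proof $X=\mathcal O(\e^k)$ means that $\|X\|_s\lesssim\e^k(1+\e^{-1}\|u\|_{s+d'})$ for all $s$, with a loss $d'$ depending only on $\nu$. Finitely many losses occur, and $d$ is taken large with respect to all of them. By \eqref{order5}, Taylor's formula and Lemma \ref{lemma:comp}-$(i)$, both $a-1$ and $a_0+6u$ are $\mathcal O(\e^3)$. Hence
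\begin{equation}\label{cubic list}
m-1,\quad \rho-1,\quad J-1,\quad \beta_0,\quad \bar c,\quad c,\quad \Dom\beta,\quad Q+6u\qquad\text{are }\ \mathcal O(\e^3).
\end{equation}
For $\bar c$ we used $\la u\ra_x=0$, and for $\Dom\beta$ the formula $\Dom\beta=\Dom\beta_0+c\rho-\bar c$. By \eqref{dioph}, $\alpha$ and $\beta$ are $\mathcal O(\e^{1/2})$. So $\kappa$ is a diffeomorphism, and $(i)$ follows from Lemmata \ref{lemma:algebra}, \ref{lemma:comp} and the identity
\begin{equation}\label{mean value}
h\circ({\rm id}+\psi)-h=\int_0^1\psi\cdot(\nabla h)\circ({\rm id}+t\psi)\,dt .
\end{equation}

$(ii)$ We differentiate the above formulas along the segment $u+t(u'-u)$, and estimate in norms of index bounded in terms of $\nu$. Put $\varrho:=\|u-u'\|_d$. The $t$-derivatives of $a$ and $a_0+6u$, hence those of all the quantities in \eqref{cubic list}, are $O(\e^2\varrho)$. Therefore $\dot Q=O(\varrho)$ and, by \eqref{dioph}, $\dot\kappa=O(\e^{-1/2}\varrho)$. From $(c+b)\circ\kappa=Q$ we get
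$$
(\dot c+\dot b)\circ\kappa=\dot Q-\dot\kappa\cdot(\nabla b)\circ\kappa=O(\varrho),
$$
because $\nabla b=O(\e)$. It remains to integrate in $t$.

$(iii)$ The definitions give $\bar a=1+\la f_{u_xu_x}\ra_x+O(\e^4)$ and $\bar c=-\la f_{uu}\ra_x+O(\e^4)$. So, up to $O(\e^4)$, each of $\bar a-1$ and $\bar c$ is $\e^3$ times the space average of a cubic form in $\bar v,\bar v_x$ with constant coefficients. Such an average has finitely many harmonics $l$. Each of them comes from $j_1,j_2,j_3\in S$ with $j_1+j_2+j_3=0$, and so
$$
\bar\om\cdot l=j_1^3+j_2^3+j_3^3=3j_1j_2j_3\neq0 .
$$
Thus $\Dom^{-1}$ is $O(1)$ on these harmonics. Applying \eqref{dioph} only to the $O(\e^4)$ terms, we find $\alpha,\beta=O(\e^{3/2})$. By \eqref{mean value}, $Q\circ\kappa^{-1}-Q=O(\e^{5/2})$, and we conclude by \eqref{cubic list}.
\end{proof}

\section{The first approximation}\label{sec:first}

We fix once and for all the index
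$$
\s:=s_0+2d .
$$

\begin{definition}
A {\sc triple} $\mT=(u,\Phi,Z)$ consists of a function $u$ as in Proposition \ref{prop:reg}, a real operator $\Phi(\ph)$, and a real operator $Z$ which is independent of $\ph$ and block diagonal:
$$
Z|_{H_S}=M:H_S\to H_S,\qquad Ze^{\ii jx}=r_je^{\ii jx},\quad j\in S^c .
$$
Its {\sc errors} are $F(u)$ and
\begin{equation}\label{E}
E(\mT):=\mL(u)\Phi-\Phi(\Dom+D),\qquad D:=\Pi_S^\bot(m\pa_x^3+c\pa_x)+Z .
\end{equation}
Its degree is the larger of those of $u$ and $\Phi$. We set $\|\mT\|:=\e^{-1}\|u\|_\s+|\Phi|_\s^-+\e^{-2}|Z|_0^-$.
\end{definition}

Thus $D=M$ on $H_S$, while $De^{\ii jx}=\mu_je^{\ii jx}$ for $j\in S^c$, with
\begin{equation}\label{mu}
\mu_j:=-\ii mj^3+\ii cj+r_j\in\C .
\end{equation}
With $\Lambda=m\pa_x^3+c\pa_x$, the second error is the family of operators
\begin{equation}\label{E explicit}
E(\mT)=(\Dom\Phi)+\big\{(\Lambda+\pa_x\circ b)\Phi-\Phi\Pi_S^\bot\Lambda\big\}-\Phi Z .
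\end{equation}
The bracket is linear in $(m,c,b)$. So \eqref{commutator} and Proposition \ref{prop:reg}-$(ii)$ give
\begin{equation}\label{E lip}
|E(u',\Phi,Z)-E(u,\Phi,Z)|_0^+\lesssim|\Phi|_1^-\,\|u'-u\|_d .
\end{equation}

For $j\in S^+$, let $\ell(j)$ be the $j$-th basis vector of $\Z^\nu$, and put $\ell(-j):=-\ell(j)$, $\xi_{-j}:=\xi_j$. For $j\in S^c$ put $\ell(j):=0$. We introduce the rotating frame $G$ and a nilpotent operator $\bar M$ on $H_S$, extended by zero to the normal modes:
\begin{equation}\label{G M}
Ge^{\ii jx}:=e^{\ii(\ell(j)\cdot\ph+jx)};\qquad
\bar M\cos jx:=-12\e^2\xi_jj^{-1}\sin jx,\quad \bar M\sin jx:=0,\quad j\in S^+ .
\end{equation}
All our triples will be close to $\bar\mT:=(\e\bar v,G,\bar M)$.

\begin{proposition}\label{prop:first}
{\bf (First approximation)}
On $\mG_0$ there is a triple $\mT_0=(u_0,\Phi_0,\bar M)$, of degree $O(1)$, such that
$$
\|\mT_0-\bar\mT\|\lesssim\e,\qquad \|F(u_0)\|_0\lesssim\e^5,\qquad |E(\mT_0)|_0^+\lesssim\e^{5/2}.
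$$
\end{proposition}

The proof rests on one algebraic identity. For a trigonometric polynomial $y=\sum_{j\ne0}y_j(\ph)e^{\ii jx}$ define $\Gamma(y):=y+\Gamma_2(y)+\Gamma_3(y)$ and $Y(y)$ by
$$
\Gamma_2(y):=\pi_0(\pa_x^{-1}y)^2,\qquad
\Gamma_3(y)_j:=\sum_{j_1+j_2+j_3=j}\frac{2j\,y_{j_1}y_{j_2}y_{j_3}}{j_2j_3(j_1+j_2)(j_1+j_3)(j_2+j_3)},\qquad
Y(y)_j:=-\frac{6\ii}{j}\,y_j^2y_{-j},
$$
where the terms with zero denominator are omitted. These maps preserve real functions. Let
$$
F_0(u):=\Dom u+u_{xxx}-6uu_x,\qquad F_*(y):=\Dom y+y_{xxx}-Y(y).
$$

\begin{lemma}
One has
\begin{equation}\label{normal form}
F_0(\Gamma(y))=d\Gamma(y)F_*(y)+P(y),\qquad
P:=(d\Gamma_2+d\Gamma_3)Y-3\pa_x\big(2y\Gamma_3+(\Gamma_2+\Gamma_3)^2\big).
\end{equation}
\end{lemma}

\begin{proof}
After expanding both sides, \eqref{normal form} reduces to
$$
\pa_x^3\Gamma_2-d\Gamma_2[y_{xxx}]=3\pa_x(y^2),\qquad \pa_x^3\Gamma_3-d\Gamma_3[y_{xxx}]+Y=6\pa_x(y\Gamma_2).
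$$
The first identity is the Leibniz rule. The $j$-th coefficient of $6\pa_x(y\Gamma_2)$ is the sum of $-6\ii j\,y_{j_1}y_{j_2}y_{j_3}/(j_2j_3)$ over $j_1+j_2+j_3=j$, $j_2+j_3\ne0$. Since
$$
j^3-j_1^3-j_2^3-j_3^3=3(j_1+j_2)(j_1+j_3)(j_2+j_3),
$$
$\Gamma_3$ accounts for all the terms except those with $j_1=-j_2$ or $j_1=-j_3$. These two families are symmetric and have in common the term $j_2=j_3=j$. Their sum is
$$
-6\ii j\Big(\frac{2y_j}{j}\sum_{k\neq0,-j}\frac{y_ky_{-k}}{k}-\frac{y_j^2y_{-j}}{j^2}\Big)=Y(y)_j ,
$$
because $y_ky_{-k}/k$ is odd in $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:first}]
By \eqref{omega} and \eqref{G M},
\begin{equation}\label{lin normal form}
F_*(\e\bar v)=0,\qquad dF_*(\e\bar v)\,G=G(\Dom+\bar D),\qquad \bar D:=\Pi_S^\bot\pa_x^3+\bar M .
\end{equation}
Indeed $dY(\e\bar v)$ acts only on $H_S$. For $j\in S$, the $j$-th component of $G^{-1}dF_*(\e\bar v)Gw-\Dom w$ is
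$$
\ii(\om\cdot\ell(j)-j^3)w_j+6\ii\e^2\xi_jj^{-1}(2w_j+w_{-j})=6\ii\e^2\xi_jj^{-1}(w_j+w_{-j})=(\bar Mw)_j .
$$

\noindent
{\it The function $u_0$.}
Let $P_4(y)$ be the quartic part of $P(y)+\mathcal N_4(\Gamma(y))$; there are no terms of lower degree. By \eqref{order5}, $P_4$ commutes with space translations. So the harmonics of $P_4(\bar v)$ have the form $l=\ell(j_1)+\dots+\ell(j_4)$, $j=j_1+\dots+j_4\neq0$, with $j_i\in S$. It follows that all the harmonics $(l,j)$ of $G^{-1}P_4(\bar v)$ satisfy $0<|l|\le5$. Indeed, if $j\in S^c$, then $l=0$ would force $j=0$. If $j\in S$, then $l$ is a sum of five signed basis vectors.

On these harmonics $\Dom+\bar D$ acts as $\Delta:=\ii(\om\cdot l-j^3)$ if $j\in S^c$, and as $\Delta+\bar M$, with $\Delta:=\ii\om\cdot l$, on $H_S$. In both cases $-\ii\Delta$ is an integer plus $\e^2\mathbb A\xi\cdot l$. Hence $|\Delta^{-1}|_\Xi\lesssim\e^{-2}$ by \eqref{Xi}, and also $(\Delta+\bar M)^{-1}=\Delta^{-1}-\Delta^{-2}\bar M=O(\e^{-2})$. So there is a real trigonometric polynomial $y_*=O(\e^2)$, of degree $O(1)$, with
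$$
dF_*(\e\bar v)\,y_*=-\e^4P_4(\bar v).
$$
We define
$$
y:=\e\bar v+y_*,\qquad u_0:=\Gamma(y),\qquad \Phi_0:=d\Gamma(y)G .
$$
Since $Y$ is cubic, $F_*(y)=-\e^4P_4(\bar v)+O(\e^5)$. Then \eqref{normal form} gives
$$
F(u_0)=d\Gamma(y)F_*(y)+\e^4P_4(\bar v)+O(\e^5)=O(\e^5),\qquad u_0=\e\bar v+O(\e^2).
$$

\noindent
{\it The frame $\Phi_0$.}
Consider a coefficient of $\Gamma_2$ or $\Gamma_3$ in which one index equals $k$ and the others are bounded. It is $O(1/|k|)$; for $\Gamma_3$ this holds because two of the three sums in the denominator contain $k$. So, if all the arguments but one of the multilinear forms of $\Gamma_2,\Gamma_3$ are functions of degree $O(1)$, we get an operator of degree $O(1)$. Its norms $|\cdot|^-_s$ are $\lesssim$ the product of the norms of those functions. In particular $|\Phi_0-G|^-_\s\lesssim\e$.

Differentiating \eqref{normal form} with respect to $y$ we obtain
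$$
dF_0(u_0)\,d\Gamma(y)=d\Gamma(y)\,dF_*(y)+d^2\Gamma(y)[F_*(y),\cdot\,]+dP(y).
$$
The middle term on the right is $O(\e^4)$ in $|\cdot|_0^-$. The operator
$$
dP=d\big((d\Gamma_2+d\Gamma_3)Y\big)-6\,\pa_x\circ\big(\Gamma_3+y\,d\Gamma_3+(\Gamma_2+\Gamma_3)(d\Gamma_2+d\Gamma_3)\big)
$$
is $O(\e^3)$ in $|\cdot|^+_0$ by Lemma \ref{lemma:algebra}, since $y,\Gamma_2,\Gamma_3$ have zero space average. Finally $dF_*(y)-dF_*(\e\bar v)=dY(\e\bar v)-dY(y)$ involves finitely many modes and is $O(\e^3)$. By \eqref{lin normal form},
$$
|dF_0(u_0)\Phi_0-\Phi_0(\Dom+\bar D)|_0^+\lesssim\e^3 .
$$
The difference between $E(\mT_0)$ and this operator is the operator in \eqref{commutator}, with $X=\Phi_0$ and with $(m-1,c,b+6u_0)$ in place of $(m,c,b)$. It is $O(\e^{5/2})$ by Proposition \ref{prop:reg}-$(i)$,$(iii)$.
\end{proof}

\section{The iterative step}\label{sec:step}

Let $\eta:=\e^{1/6}$ and $\tau:=\nu+2$.

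\begin{proposition}\label{prop:step}
{\bf (Iterative step)}
There is $A=A(\nu,\s)>8\tau$ such that the following holds for $q=q(\nu,\s)$ large and $\e$ small. Let $K\ge\e^{-1/(3A)}$ and $\delta:=K^{-A}$. Let $\mT=(u,\Phi,Z)$ be a triple of degree at most $K$, defined on a compact set $\mG\subset\mG_0$, with
\begin{equation}\label{hyp}
\|\mT-\bar\mT\|\le\eta,\qquad \|F(u)\|_0\le\e^4\delta^2,\qquad |E(\mT)|_0^+\le\e^2\delta .
\end{equation}
Then there are a compact set $\mG_+\subset\mG$, with $|\mG\setminus\mG_+|\lesssim K^{-1}$, and a triple $\mT_+=(u_+,\Phi_+,Z_+)$ on $\mG_+$, of degree at most $K^{4/3}$, such that
\begin{equation}\label{thesis}
\|\mT_+-\mT\|\le\delta^{2/3},\qquad \|F(u_+)\|_0\le\e^4\delta^{8/3},\qquad |E(\mT_+)|_0^+\le\e^2\delta^{4/3}.
\end{equation}
\end{proposition}

The proof takes up this section. We write $F,L,\mL,E$ for $F(u),L(u),\mL(u),E(\mT)$. The letter $C$ stands for finitely many exponents which depend only on $\nu$ and $\s$; in particular they do not depend on $A$ or on the index $s$. We choose $A>8\tau$ larger than three times each of them. Since $K\to\infty$ as $\e\to0$, any factor $O(K^C)$ is then smaller than $\delta^{-1/3}$.

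\subsection{Truncation errors}

By \eqref{hyp} and \eqref{smoothing}, $\|u\|_\s\lesssim\e$ and $\|u\|_{s+d}\lesssim\e K^s$. So Proposition \ref{prop:reg} applies with ${\mathtt u}_s\lesssim K^s$. Write $\Phi=G(\Id+X)$. Then $|X|_\s^-\lesssim\eta$, and $X^n$ has degree at most $n(K+1)$ for $n\ge1$. The Neumann series gives
\begin{equation}\label{Phi inverse}
|\Phi^{\pm1}|_s^-\lesssim K^s,\qquad |\Phi^{\pm1}-G^{\pm1}|^-_\s\lesssim\eta .
\end{equation}
We express the two errors in the frame, setting
$$
g:=\Phi^{-1}(\rho V)^{-1}F,\qquad R:=\Phi^{-1}E .
$$
By \eqref{tame F}, \eqref{reg coeff}, \eqref{reg V}, \eqref{E explicit}, \eqref{Phi inverse} and Lemma \ref{lemma:algebra},
\begin{equation}\label{high}
\|F\|_s+\|g\|_s+|E|_s^++|R|_s^+\lesssim K^{s+C}.
\end{equation}
We truncate at $N:=K^{5/4}$. For every function or operator $X$, in the corresponding norms,
\begin{equation}\label{tail}
\|X\|_s\lesssim\e^{-2}K^{s+C}\ \ \text{for all } s\qquad\Longrightarrow\qquad \|\Pi_N^\bot X\|_\s\lesssim\e^4\delta^3 .
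\end{equation}
Indeed $\|\Pi_N^\bot X\|_\s\lesssim\e^{-2}K^{C+5\s/4-s/4}$ by \eqref{smoothing}, while $\e^{-6}\delta^{-3}\le K^{21A}$. It is enough to use one index $s\ge4C+5\s+84A$, and this choice fixes $q$.

Splitting $F$ and $E$ by $\Pi_N+\Pi_N^\bot$, we deduce from \eqref{hyp}, \eqref{smoothing}, \eqref{tail}, and then from \eqref{reg V}, \eqref{Phi inverse}, that
\begin{equation}\label{low}
\|F\|_\s+\|g\|_0\lesssim K^C\e^4\delta^2,\qquad |E|_\s^+\lesssim K^C\e^2\delta,\qquad |R|^+_0\lesssim\e^2\delta .
\end{equation}

\subsection{The tangential block}

\begin{lemma}\label{lemma:nilpotent}
{\bf (Approximate nilpotency)}
For almost every $\xi\in\mG$ one has $|M^2|\lesssim K^C\e^4\delta$.
\end{lemma}

\begin{proof}
The map $\xi\mapsto u$ is Lipschitz with values in a real space of finite dimension. Extend it to a Lipschitz map on $\R^\nu$. By the theorems of Rademacher and Lebesgue, almost every $\xi\in\mG$ is a density point of $\mG$ at which $u$, and hence each Fourier coefficient of $F$, is differentiable. At a density point, partial derivatives are bounded by Lipschitz constants on $\mG$. We fix such a $\xi$, and in the rest of the proof we take all norms at this single point. By \eqref{hyp} and \eqref{low},
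$$
\|\pa_{\xi_j}(u-\e\bar v)\|_\s\le\e\eta,\qquad \|\pa_{\xi_j}F\|_\s\lesssim K^C\e^4\delta^2 .
$$

For $j\in S^+$ let $\lambda_j:=-\pa_{\xi_j}\om_j=6\e^2/j$. Differentiating $F$ we get $L\pa_{\ph_j}u=\pa_{\ph_j}F$ and $L\pa_{\xi_j}u=\lambda_j\pa_{\ph_j}u+\pa_{\xi_j}F$. Moreover $L(\alpha h)=\alpha Lh+(\rho-1)h$ for every $h$. So the functions
$$
T_j:=\pa_{\ph_j}u,\qquad T_j':=\pa_{\xi_j}u+\lambda_j\alpha\,\pa_{\ph_j}u
$$
satisfy
$$
LT_j=\pa_{\ph_j}F,\qquad LT_j'=\lambda_j\rho\,T_j+\pa_{\xi_j}F+\lambda_j\alpha\,\pa_{\ph_j}F .
$$
Let $W_j:=\Phi^{-1}V^{-1}T_j$ and $W_j':=\Phi^{-1}V^{-1}T'_j$. By \eqref{reg coeff}, \eqref{reg V}, \eqref{Phi inverse}, these functions are $O(K^C\e)$ in $\|\cdot\|_1$, and in the norm $\|\cdot\|_0$
\begin{equation}\label{W}
\begin{aligned}
W_j&=\e G^{-1}\pa_{\ph_j}\bar v+O(\e\eta)=-2\e\,\xi_j^{1/2}\sin jx+O(\e\eta),\\
W'_j&=\e G^{-1}\pa_{\xi_j}\bar v+O(\e\eta)=\e\,\xi_j^{-1/2}\cos jx+O(\e\eta).
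\end{aligned}
\end{equation}
By \eqref{conjugation} and \eqref{E}, $\Dom+D=\Phi^{-1}\big((\rho V)^{-1}LV\Phi-E\big)$. Hence, using \eqref{low},
$$
\|(\Dom+D)W_j\|_0+\|(\Dom+D)W_j'-\lambda_jW_j\|_0\lesssim K^C\e^3\delta .
$$
Now average in $\ph$, which kills $\Dom$, and project on $H_S$. Let $\mathsf W:\C^{2\nu}\to H_S$ have the columns $\Pi_S\la W_j\ra_\ph$, $\Pi_S\la W'_j\ra_\ph$. We obtain
$$
M\mathsf W=\mathsf W\mathsf N+O(K^C\e^3\delta),\qquad
\mathsf N:=\begin{pmatrix}0&{\rm diag}(\lambda_j)\\0&0\end{pmatrix}.
$$
By \eqref{W}, $\mathsf W$ is invertible, with $|\mathsf W^{\pm1}|\lesssim\e^{\pm1}$. Thus $M=\mathsf W\mathsf N\mathsf W^{-1}+O(K^C\e^2\delta)$. The lemma follows because $\mathsf N^2=0$ and $|M|+|\mathsf N|\lesssim\e^2$.
\end{proof}

\subsection{Small divisors and homological equations}

We give the block $H_S$ the label $0$, and set $\mu_0:=0$. For $j,k\in S^c\cup\{0\}$ let $\Delta_{ljk}:=\ii\om\cdot l+\mu_j-\mu_k$, and define the compact set
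\begin{equation}\label{G+}
\mG_+:=\big\{\xi\in\mG:\ |M^2|\le\e^4\delta^{1/2},\ \ |\Delta_{ljk}|\ge\e^2N^{-\tau}\ \text{ whenever } |l|\le N,\ (l,j-k)\neq(0,0)\big\}.
\end{equation}

\begin{lemma}\label{lemma:measure}
{\bf (Measure estimate)}
One has $|\mG\setminus\mG_+|\lesssim K^{-1}$. For the indices in \eqref{G+},
\begin{equation}\label{divisors}
|\Delta_{ljk}^{-1}|_{\mG_+}\lesssim K^C\e^{-2}\chi_{jk}^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:nilpotent} the first condition in \eqref{G+} removes a null set. By \eqref{mu}, \eqref{reg coeff} and \eqref{hyp},
\begin{equation}\label{mu diff}
|\mu_j-\mu_k+\ii(j^3-k^3)|_\mG\lesssim\e^2\eta\,|j^3-k^3| .
\end{equation}
Recall that $|j^3-k^3|\ge(j^2+k^2)/2$ for $j\neq k$.

Suppose first that $|j^3-k^3|>4(|\bar\om|+1)|l|$. Then $|\Delta_{ljk}|\ge|j^3-k^3|/2$ on $\mG$, so nothing is removed. The Lipschitz constant of $\Delta_{ljk}$ is $O(|j^3-k^3|)$, so $|\Delta_{ljk}^{-1}|_\mG\lesssim|j^3-k^3|^{-1}\lesssim\chi_{jk}^{-2}$.

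In the opposite case $l\neq0$ and $\chi_{jk}^2\lesssim N$. Since $\Delta_{ljj}$ does not depend on $j$, this case involves $O(N^{\nu+1})$ distinct functions. If $\xi,\xi'\in\mG$ and $\xi-\xi'$ is parallel to $\mathbb Al$, then \eqref{mu diff} gives
$$
|\Delta_{ljk}(\xi)-\Delta_{ljk}(\xi')|\ge\e^2\big(|\mathbb Al|-O(\eta|l|)\big)|\xi-\xi'|\gtrsim\e^2|\xi-\xi'| ,
$$
where $|\mathbb Al|$ and $|\xi-\xi'|$ are Euclidean lengths. By Fubini's theorem each function removes a set of measure $O(N^{-\tau})$, and the total is $O(N^{-1})$. Finally, the Lipschitz constant of $\Delta_{ljk}$ is $O(\e^2N)$. So $|\Delta_{ljk}^{-1}|_{\mG_+}\lesssim\e^{-2}N^{2\tau+1}$, and \eqref{divisors} follows.
\end{proof}

From now on all norms are taken on $\mG_+$. Let $[R]$ be the block diagonal part of $\la R\ra_\ph$, that is, its $H_S\times H_S$ block together with its diagonal entries on $S^c$. Clearly $|[R]|_0^-\lesssim|R|_0^+$.

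\begin{lemma}\label{lemma:homological}
{\bf (Homological equations)}
$(i)$ There is a real operator $\Psi$, of degree at most $2N$, such that
$$
(\Dom\Psi)+[D,\Psi]=[R]-\Pi_NR,\qquad |\Psi|_0^-\lesssim K^C\e^{-2}|R|_0^+ .
$$

$(ii)$ There are a real function $w$, of degree at most $2N$, and a function $\zeta=\sum_{j\in S^+}\zeta_j\cos jx$ with constant coefficients $\zeta_j \in \R$, such that
$$
(\Dom+D)w=\zeta-\Pi_Ng,\qquad \|w\|_s\lesssim K^C\e^{-2}\|g\|_s\quad\text{for all } s .
$$
\end{lemma}

\begin{proof}
$(i)$ On the harmonic $l$ of the block $(j,k)$, the left side acts as $\Delta+\mM$, where $\Delta=\Delta_{ljk}$. Here $\mM$ is zero if $j,k\in S^c$, and otherwise it is one of the maps $X\mapsto MX$, $X\mapsto-XM$, $X\mapsto MX-XM$. In all cases $|\mM|_{\mG_+}\lesssim\e^2$. Each term of $\mM^3$ contains a factor $M^2$, so $|\mM^3|\lesssim\e^6\delta^{1/2}$ at each point of $\mG_+$.

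Let $(l,j-k)\ne(0,0)$, $|l|\le N$, and $B:=\mM/\Delta$. Then $|B|_{\mG_+}\lesssim K^C$. Moreover $|B^3|\lesssim\delta^{1/2}N^{3\tau}$, which is small because $A>8\tau$. Hence
$$
(\Id+B)^{-1}=(\Id-B+B^2)(\Id+B^3)^{-1}
$$
is $O(K^C)$ at each point. By the resolvent identity its Lipschitz constant is $O(K^C)$ too. So $(\Delta+\mM)^{-1}$ satisfies the bound \eqref{divisors}.

We solve the equation on these blocks and set the other blocks of $\Psi$ equal to zero; there the right side vanishes. The factor $\chi_{jk}^{-2}$ converts $|\cdot|^+$ into $|\cdot|^-$. Mixing the finitely many indices of $S$ changes the weights by bounded factors, and the degree by at most $2\max S$. The solution is real, because it is unique with this normalization.

$(ii)$ The same bound, with $k=0$, inverts $\Dom+D$ on all the modes $|l|\le N$, except on the block $H_S$ at $l=0$. We split this block into cosines and sines, and call $\Pi_{\sin}$ the projector on the sines. By \eqref{G M} and \eqref{hyp}, $\Pi_{\sin}M$ maps the cosines isomorphically onto the sines, with inverse $O(\e^{-2})$. So there is a unique combination of cosines $w_0$ such that $\zeta:=Mw_0+\Pi_S\la g\ra_\ph$ contains no sines. We take $w_0$ as the missing component of $w$.
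\end{proof}

\subsection{Correction of the solution}

With $w,\zeta$ from Lemma \ref{lemma:homological}, define
$$
h_*:=V\Phi w,\qquad h:=\Pi_Nh_*,\qquad u_+:=u+h .
$$
Since $w$ has degree at most $2N$, the bounds \eqref{low}, \eqref{reg V}, \eqref{Phi inverse} imply
\begin{equation}\label{h}
\|w\|_{\s+d}+\|h\|_\s\lesssim K^C\e^2\delta^2 .
\end{equation}
By \eqref{high} we also have $\|h_*\|_s\lesssim\e^{-2}K^{s+C}$, so that \eqref{tail} applies to $h_*$ as well as to $g$. From \eqref{conjugation} and \eqref{E} we get $Lh_*=\rho V\big(\Phi(\zeta-\Pi_Ng)+Ew\big)$. Since $F=\rho V\Phi g$, this gives
\begin{gather}
F(u_+)=\rho V\Phi\zeta+{\mathtt e}, \label{new F}\\
{\mathtt e}:=\rho V\big(\Phi\Pi_N^\bot g+Ew\big)-L\Pi_N^\bot h_*+\big(F(u+h)-F-Lh\big). \nonumber
\end{gather}
By \eqref{reg V}, \eqref{tame F} and Lemma \ref{lemma:algebra}, and then by \eqref{tail}, \eqref{low}, \eqref{h},
$$
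\|{\mathtt e}\|_0\lesssim\|\Pi_N^\bot g\|_\s+|E|_\s^+\|w\|_\s+\|\Pi_N^\bot h_*\|_\s+\|h\|_\s^2\lesssim K^C\e^4\delta^3 .
$$

It remains to estimate $\zeta$. We insert \eqref{new F} in the identity \eqref{Noether} for $u_+$, and obtain
$$
\sum_{k\in S^+}\big(\rho V\Phi\cos kx,\ \pa_x^{-1}\pa_{\ph_j}u_+\big)\,\zeta_k=-\big({\mathtt e},\pa_x^{-1}\pa_{\ph_j}u_+\big),\qquad j\in S^+ .
$$
In the norm $\|\cdot\|_0$ we have
$$
\rho V\Phi\cos kx=\cos(\ph_k+kx)+O(\eta),\qquad \pa_x^{-1}\pa_{\ph_j}u_+=2\e\sqrt{\xi_j}\,j^{-1}\cos(\ph_j+jx)+O(\e\eta).
$$
So the matrix of this linear system is $\e\,\big({\rm diag}(\sqrt{\xi_j}/j)+O(\eta)\big)$, and $|\zeta_k|_{\mG_+}\lesssim\|{\mathtt e}\|_0$. By \eqref{new F}, $\|F(u_+)\|_0\lesssim K^C\e^4\delta^3$. This proves the second bound in \eqref{thesis}.

\subsection{Correction of the frame}

With $\Psi$ from Lemma \ref{lemma:homological}, define
$$
\Phi_+:=\Phi(\Id+\Psi),\qquad Z_+:=Z+[R].
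$$
The degree of $\mT_+$ is at most $K+2N\le K^{4/3}$. By \eqref{low} and \eqref{smoothing}, $|\Psi|_\s^-\lesssim K^C\delta$ and $|[R]|^-_0\lesssim\e^2\delta$. Together with \eqref{h}, this gives $\|\mT_+-\mT\|\lesssim K^C\delta$, and so the first bound in \eqref{thesis}.

Since $\mL\Phi=\Phi(\Dom+D+R)$, the homological equation yields
$$
E(u,\Phi_+,Z_+)=\Phi\big(\Pi_N^\bot R+R\Psi-\Psi[R]\big).
$$
By Lemma \ref{lemma:algebra} and \eqref{high}-\eqref{low}, this is $O(K^C\e^2\delta^2)$ in $|\cdot|_0^+$. By \eqref{E lip} and \eqref{h}, replacing $u$ with $u_+$ adds a term of the same size. (This is why \eqref{hyp} requires $\delta^2$ for $F$ and only $\delta$ for $E$.) The third bound in \eqref{thesis} follows, and Proposition \ref{prop:step} is proved. \qed

\section{The Nash-Moser iteration and linear stability}\label{sec:NM}

Let
$$
K_0:=\e^{-1/(3A)},\qquad K_{n+1}:=K_n^{4/3},\qquad \delta_n:=K_n^{-A},
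$$
so that $\delta_0=\e^{1/3}$ and $\delta_{n+1}=\delta_n^{4/3}$. For $\e$ small, the triple $\mT_0$ of Proposition \ref{prop:first} satisfies the hypotheses of Proposition \ref{prop:step} with $K=K_0$. Since
$$
\|\mT_0-\bar\mT\|+\sum_{n\ge0}\delta_n^{2/3}=O(\e^{2/9})<\eta ,
$$
that proposition can be applied indefinitely. It gives decreasing compact sets $\mG_n$ and triples $\mT_n$ on $\mG_n$. By \eqref{dioph}, the set $\mC_\e:=\bigcap_n\mG_n$ satisfies
$$
|\Xi\setminus\mC_\e|\lesssim\e^{1/4}+\sum_{n\ge0}K_n^{-1}\to0\qquad\text{as }\e\to0 .
$$
On $\mC_\e$ the sequence $\mT_n$ converges to a triple $\mT=(u,\Phi,Z)$ with $\|\mT-\bar\mT\|\le\eta$. In particular $\|u-\e\bar v\|_\s\le\e^{7/6}$, and $|\Phi^{\pm1}-G^{\pm1}|_\s^-\lesssim\eta$. The errors depend continuously on the triple, by \eqref{tame F}, \eqref{commutator}, \eqref{E explicit} and \eqref{E lip}. Passing to the limit also in the first condition of \eqref{G+}, we obtain
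\begin{equation}\label{limit}
F(u)=0,\qquad \mL(u)\Phi=\Phi(\Dom+D),\qquad M^2=0 .
\end{equation}
This proves the existence part of Theorem \ref{main theorem}. We now fix $\xi\in\mC_\e$ and identify $D$.

\begin{lemma}\label{lemma:spectrum}
$(i)$ $\mu_j\in\ii\R$ for all $j\in S^c$.

$(ii)$ The functions $W_j:=\Phi^{-1}V^{-1}\pa_{\ph_j}u$, $j\in S^+$, do not depend on $\ph$, and form a basis of $\ker M={\rm range}\,M\subset H_S$.
\end{lemma}

\begin{proof}
$(i)$ By \eqref{limit}, the function $\psi:=\Phi e^{\ii jx}$ satisfies $\mL(u)\psi=\mu_j\psi$. The operator $\pa_x^{-1}\mL(u)=\pa_x^{-1}\Dom+m\pa_x^2+c+\pi_0\circ b$ is real and symmetric. Hence $\mu_j\,(\pa_x^{-1}\psi,\bar\psi)$ is real. On the other hand
$$
\ii j\,(\pa_x^{-1}\psi,\bar\psi)=\sum_{l,k}\frac jk\,|\psi_{lk}|^2=1+O(\eta),
$$
uniformly in $j$, because $|j/k|\le1+|j-k|$ and $|\Phi-G|^-_1\le\eta$. So $(\pa_x^{-1}\psi,\bar\psi)$ is a nonzero imaginary number, and $(i)$ follows.

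$(ii)$ Differentiating $F(u)=0$ in $\ph_j$ we get $(\Dom+D)W_j=0$. For $l\neq0$ the matrix $\ii\om\cdot l+M$ is invertible, since $M^2=0$. Next fix $l\in\Z^\nu$ and $k\in S^c$. For $n$ large, the eigenvalue $\mu_k^{(n)}$ associated with $\mT_n$ satisfies
$$
|\ii\om\cdot l+\mu_k^{(n)}|\ge\e^2K_n^{-5\tau/4},\qquad |\mu_k-\mu_k^{(n)}|\lesssim|k|^3K_n^{-2A/3},
$$
by \eqref{G+}, \eqref{thesis} and Proposition \ref{prop:reg}-$(ii)$. Since $A>8\tau$, we deduce that $\ii\om\cdot l+\mu_k\neq0$. Therefore each $W_j$ is a constant vector of $\ker M$. These $\nu$ vectors are independent by \eqref{W}, whose first line holds for the limit triple too. Finally $M=\bar M+O(\e^2\eta)$ has rank at least $\nu$, and $M^2=0$. So its kernel and its range coincide and have dimension $\nu$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{main theorem} concluded.}
By \eqref{conjugation} and \eqref{limit}, $L(u)V\Phi=\rho V\Phi(\Dom+D)$. In this identity $\ph$ is differentiated only in the direction $\om$, and $\kappa$ maps each line $\ph=\ph_0+\om t$ to itself. So the identity can be restricted to the line $\ph=\om t$. There it says that the invertible substitution
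$$
h(t,x)=(1+\beta_x(\om t,x))\,\big(\Phi(\om t')w(t')\big)(x+\beta(\om t,x)),\qquad t':=t+\alpha(\om t),
$$
turns the linearized equation into $dw/dt'+Dw=0$.

By Lemma \ref{lemma:spectrum}-$(i)$ and \eqref{limit}, the group $e^{-tD}$ is isometric on $H_\bot^{s_0}$ and equals $\Id-tM$ on $H_S$. Since $e^{-t'D}=e^{-\alpha(\om t)D}e^{-tD}$, the solutions of the linearized equation in $H_0^{s_0}$ are exactly
$$
h(t)=\mU(\om t)e^{-tD}w,\qquad
(\mU(\ph)w)(x):=(1+\beta_x(\ph,x))\,\big(\Phi(\ph+\om\alpha(\ph))\,e^{-\alpha(\ph)D}w\big)(x+\beta(\ph,x)),
$$
with $w\in H^{s_0}_0$. The operators $\mU(\ph)^{\pm1}$ are uniformly bounded on $H^{s_0}_0$ and strongly continuous in $\ph$. Indeed $|\Phi^{\pm1}|^-_\s<\infty$, and $\|\beta\|_{s_0+1}$ is small by \eqref{reg coeff}. By Lemma \ref{lemma:spectrum}-$(ii)$, $\mU(\ph)W_j=\pa_{\ph_j}u$.

Finally choose real vectors $\widetilde W_j\in H_S$ with $M\widetilde W_j=-W_j$, and write
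$$
w=\sum_{j\in S^+}(\theta_jW_j+I_j\widetilde W_j)+z,\qquad z\in H^{s_0}_\bot .
$$
In these coordinates the equation $\dot w+Dw=0$ is \eqref{linear system}. \qed

\medskip

\noindent
{\bf Proof of Theorem \ref{thm:KdV}.}
The conditions in \eqref{Xi} exclude finitely many hyperplanes. So for each $k\ge1$ there is a compact set $\Xi_k\subset[0,1]^\nu$ as in \eqref{Xi}, of measure at least $1-1/k$. Apply Theorem \ref{main theorem} to $\Xi_k$, noting that $q$ does not depend on $k$, and call $\mC_{k,\e}$ the resulting sets. They are compact, and nowhere dense because $\om$ is diophantine on them. Choose $\e_k>0$ so that, for $\e\le\e_k$, the theorem applies, $|\Xi_k\setminus\mC_{k,\e}|\le1/k$, and $\e^{7/6}\le|\e^2\xi|^{9/16}$ on $\Xi_k$.

Let $\mC$ be the union of the sets $\e^2\mC_{k,\e}$, over all $k$ and all $\e\le\e_k$ of the form $2^{-p}$, $p \in \mathbb N$. For each $\xi\in\mC$ we get a solution with properties $(i)$ and $(ii)$, and the remainder in \eqref{solution} is at most $|\xi|^{9/16}=o(\sqrt{|\xi|})$.

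Given $k$ and a small $r>0$, take $\e=2^{-p}\le\e_k$ with $r\le\e^2<4r$. Then
$$
\big|[0,r]^\nu\setminus\mC\big|\le\e^{2\nu}\,\big|[0,1]^\nu\setminus\mC_{k,\e}\big|\le\frac{2}{k}\,(4r)^\nu .
$$
As $k$ is arbitrary, $\mC$ has density $1$ in $\R^\nu_+$ at the origin. \qed

\end{document}
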